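\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\def\BV{{\rm BV}}
\def\ZZ{\mathbb Z}
\def\ZI{\mathbb I}
\def\ZT{\mathbb T}
\def\ZR{\mathbb R}

\begin{document}

\title[A short proof of a Fatou type theorem]{A short proof of a Fatou type theorem for integrals with general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karagulyan and Safaryan showed that the convolutions of every finite measure with an approximation of identity $\{\varphi_r\}$ converge almost everywhere, within regions of width $\lambda(r)$, exactly when
\[
\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty<\infty .
\]
We give a short proof of this criterion in its sharp pointwise form, including kernels that change sign. The only tool, apart from Baire's theorem, is an elementary inequality for level sets, which serves in both directions. We also shorten the proof of the corresponding criterion for bounded functions.
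\end{abstract}
\maketitle

\section{Introduction}

The subject begins with the following result of Fatou \cite{Fat}.

\begin{OldTheorem}[Fatou, 1906]\label{A}
At each point $x_0$ where a function $\mu$ of bounded variation has a finite derivative, the Poisson integral of $d\mu$ has the nontangential limit $\mu'(x_0)$.
\end{OldTheorem}

Littlewood \cite{Lit} showed that almost everywhere convergence can fail along the rotations of a tangential curve. Other kernels allow wider regions. Sj\"ogren \cite{Sjo} and R\"onning \cite{Ron} found such regions for the square root of the Poisson kernel, and Carlsson \cite{Car} for nonnegative kernels with regular level sets. For even monotone kernels, sufficient conditions of this kind go back to Taberski \cite{Tab}. The exact width for a general kernel was determined by Karagulyan and Safaryan \cite{KS}, whose terminology we follow.

Let $\ZT=\ZR/2\pi\ZZ$, and let $\lambda(r)>0$, $0<r<1$, tend to $0$ as $r\to1$. Write $\lambda(r,x)$ for the arc $[x-\lambda(r),x+\lambda(r)]$. Functions $F_r$ on $\ZT$ are \emph{$\lambda(r)$-convergent} to $L$ at $x$ if
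\[
\lim_{r\to1}\ \sup_{y\in\lambda(r,x)}|F_r(y)-L|=0 .
\]
A family of bounded real Borel functions $\varphi_r$ on $\ZT$ is an \emph{approximation of identity} (AI) if
\begin{enumerate}
\item[1)] $\int_\ZT\varphi_r(t)\,dt\to1$ as $r\to1$;
\item[2)] $\varphi_r^*(x):=\sup_{|x|\le|t|\le\pi}|\varphi_r(t)|\to0$ as $r\to1$, for $0<|x|<\pi$;
\item[3)] $C:=\sup_{0<r<1}\|\varphi_r^*\|_1<\infty$.
\end{enumerate}
Singular measures see the values of a kernel on null sets, so it is understood, as it is implicitly in \cite{KS}, that $|\varphi_r|\le\|\varphi_r\|_\infty$ at every point.

Let $\BV(\ZT)$ consist of the real functions $\mu$ of locally bounded variation on $\ZR$ for which $\mu(t+2\pi)-\mu(t)$ is constant. Thus $d\mu$ is an arbitrary finite real measure on $\ZT$, whose total variation we denote by $\|d\mu\|$. Put
\[
\Phi_r(y,d\mu)=\int_\ZT\varphi_r(y-t)\,d\mu(t),
\]
and write $\Phi_r(y,f)$ when $d\mu=f\,dt$.

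\begin{OldTheorem}[Karagulyan and Safaryan, 2013]\label{B}
For an AI $\{\varphi_r\}$, the condition
\begin{equation}\label{cond}
\limsup_{r\to1}\lambda(r)\|\varphi_r\|_\infty<\infty
\end{equation}
holds if and only if $\Phi_r(\cdot,d\mu)$ is $\lambda(r)$-convergent to $\mu'(x)$ at almost every $x$, for each $\mu\in\BV(\ZT)$. The same is true if only the measures $f\,dt$, $f\in L^1(\ZT)$, are admitted.
\end{OldTheorem}

In \cite{KS} the sufficiency rests on a lemma that approximates a shifted kernel by a signed sum of indicators of intervals. The necessity is proved there for nonnegative kernels, by locating a density point of the set where the kernel is large and building a periodic test function to match it. The statement for kernels that change sign is in Safaryan's thesis \cite{Saf1}. Its $L^p$ analogue is obtained in \cite{Saf2} by an inductive construction, with separate estimates for the coarser and the finer scales. Metric measure spaces are treated in \cite{KKK}.

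Section 2 contains a complete proof of Theorem \ref{B}, with the precise sets of convergence and with divergence at every point. We integrate over the level sets of the kernel, so nothing has to be approximated. We build the test function from a level set itself, so the peak of the kernel need not be located. When the kernel changes sign, the inequality that gave convergence also controls the cancellation. Section 3, which is not needed for Theorem \ref{B}, treats bounded functions.

Several ingredients are borrowed. Integration over level sets is classical, and the lemma of \cite{KS} just mentioned is a discrete form of it. Sarkar \cite{Sar} used it to prove nontangential convergence for the dilations of one radial kernel, and our proof of Theorem \ref{T1} is that computation freed from the dilations. Periodic test functions with period comparable to $\lambda(r)$ come from \cite{KS}. The category argument is the condensation of singularities of Banach and Steinhaus \cite{BS}.

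\section{Fatou type theorems: finite measures}

An AI is called \emph{regular} if its kernels are nonnegative, nondecreasing on $[-\pi,0]$ and nonincreasing on $[0,\pi]$.

\begin{theorem}\label{T1}
Suppose that a regular AI satisfies \eqref{cond}, and let $\mu\in\BV(\ZT)$. Then $\Phi_r(\cdot,d\mu)$ is $\lambda(r)$-convergent to $\mu'(x_0)$ at every point $x_0$ where $\mu$ is differentiable.
\end{theorem}

Call $\mu$ \emph{strongly differentiable} at $x_0$ if, for some $c$, the variation function of $\mu(t)-ct$ has derivative $0$ at $x_0$. Necessarily $c=\mu'(x_0)$. If $d\mu=f\,dt$, every Lebesgue point of $f$ has this property. For any $\mu\in\BV(\ZT)$ almost every point has it, by Lebesgue's differentiation theorems for integrable functions and for singular measures \cite[Theorems 7.7 and 7.13]{Rud}.

\begin{theorem}\label{T2}
Suppose that an AI satisfies \eqref{cond}, and let $\mu\in\BV(\ZT)$. Then $\Phi_r(\cdot,d\mu)$ is $\lambda(r)$-convergent to $\mu'(x_0)$ at every point $x_0$ where $\mu$ is strongly differentiable.
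\end{theorem}

\begin{theorem}\label{T3}
If an AI does not satisfy \eqref{cond}, then some $f\in L^1(\ZT)$ has
\[
\limsup_{r\to1}\ \sup_{y\in\lambda(r,x)}\Phi_r(y,f)=+\infty\quad\text{for every }x\in\ZT .
\]
For nonnegative kernels $f$ can be chosen positive.
\end{theorem}

Theorems \ref{T2} and \ref{T3} together give Theorem \ref{B}. All three proofs use one lemma.

\begin{lemma}\label{L}
Let $\psi$ be a Borel function on $\ZT$ with $0\le\psi\le M$, and let $\nu$ be a finite real measure. If the level sets $I_s=\{\psi>s\}$, $0<s<M$, satisfy $|\nu(I_s)|\le a|I_s|+b$, then
\[
\left|\int_\ZT\psi\,d\nu\right|\le a\|\psi\|_1+bM .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_\ZT\psi\,d\nu=\int_0^M\nu(I_s)\,ds$ and $\|\psi\|_1=\int_0^M|I_s|\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $x_0=0$. By 1) we may subtract a linear function from $\mu$ and assume that $\mu(0)=\mu'(0)=0$. Given $\varepsilon>0$, choose $\delta\in(0,1)$ so that $|\mu(t\pm0)|\le\varepsilon|t|$ for $|t|\le\delta$. Let $|y|\le\lambda(r)<\delta/2$. If an interval $I\subset(-\delta,\delta)$ with endpoints $\alpha,\beta$ contains $y$, then
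\[
\left|\int_I d\mu\right|\le\varepsilon(|\alpha|+|\beta|)\le\varepsilon\bigl(|I|+2\lambda(r)\bigr).
\]
By regularity, each nonempty level set of $\psi(t)=\varphi_r(y-t)\ZI_{(-\delta,\delta)}(t)$ is such an interval, so Lemma \ref{L} applies to $\psi$ and $d\mu$. On the rest of the circle $\varphi_r(y-t)\le\varphi_r^*(\delta/2)$. Hence
\begin{equation}\label{main}
|\Phi_r(y,d\mu)|\le\varepsilon\bigl(C+2\lambda(r)\|\varphi_r\|_\infty\bigr)+\varphi_r^*(\delta/2)\,\|d\mu\| .
\end{equation}
Let $r\to1$, using 2) and \eqref{cond}, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again assume that $x_0=0$ and $\mu'(0)=0$. The variation function $V$ of $\mu$, normalized by $V(0)=0$, then has $V'(0)=0$, and
\[
|\Phi_r(y,d\mu)|\le\int_\ZT\varphi_r^*(y-t)\,dV(t).
\]
The functions $\varphi_r^*$ are even, nonincreasing on $[0,\pi]$ and bounded by $\|\varphi_r\|_\infty$, and they satisfy 2) and 3). The derivation of \eqref{main} did not use 1), so it applies to $\varphi_r^*$ and $V$.
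\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $r$ close to $1$ put
\begin{equation}\label{grid}
n=n_r=\lceil 2\pi/\lambda(r)\rceil,\qquad y_j=2\pi j/n,\quad 0\le j<n,
\end{equation}
and $M=M_r=\|\varphi_r\|_\infty>0$. Every arc $\lambda(r,x)$ meets the grid \eqref{grid}, so it is enough to make $\Phi_r(\cdot,f)$ large on the whole grid, for a sequence $r\to1$. The failure of \eqref{cond} means that $\limsup_{r\to1}M_r/n_r=\infty$.

Choose $\sigma=\pm1$ so that $A=\{\sigma\varphi_r>3M/4\}$ has positive measure, and set
\[
g_r(t)=\frac{\sigma}{n|A|}\sum_{j=0}^{n-1}\ZI_A(y_j-t).
\]
Then $\|g_r\|_1=1$. Since the grid is a group, at each of its points $y_i$ we have
\begin{equation}\label{comb}
\Phi_r(y_i,g_r)=\frac1{|A|}\int_A\frac1n\sum_{j=0}^{n-1}\sigma\varphi_r(u+y_j)\,du .
\end{equation}

If the kernels are nonnegative, then $\sigma=1$, and the term $j=0$ alone gives $\Phi_r(y_i,g_r)\ge3M/(4n)$. Take $r_k\to1$ with $M_{r_k}/n_{r_k}>4^k$ and put $f=1+\sum_{k\ge1}2^{-k}g_{r_k}$. Then $\Phi_{r_k}(\cdot,f)\ge2^{k-1}$ on the $k$th grid, as required.

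In general, an arc $I$ contains at most $n|I|/(2\pi)+1$ of the points $u+y_j$. Lemma \ref{L}, applied to $\varphi_r^*$ and to unit masses at these points, gives
\[
\frac1n\sum_{j=0}^{n-1}\varphi_r^*(u+y_j)\le\frac{C}{2\pi}+\frac Mn .
\]
The function $\sigma\varphi_r+\varphi_r^*$ is nonnegative and exceeds $3M/2$ on $A$. Adding and subtracting $\varphi_r^*$ in \eqref{comb}, we therefore get
\begin{equation}\label{signed}
\Phi_r(y_i,g_r)\ge\frac{3M}{2n}-\frac{C}{2\pi}-\frac Mn=\frac{M}{2n}-\frac{C}{2\pi}.
\end{equation}
Let $G_N$ be the set of $f\in L^1(\ZT)$ such that, for some $r>1-1/N$, we have $\Phi_r(\cdot,f)>N$ on the whole grid \eqref{grid}. This set is open, because the grids are finite and the kernels are bounded. It is also dense. Indeed, if $f$ is bounded and $\eta>0$, then $|\Phi_r(\cdot,f)|\le C\|f\|_\infty$ for all $r$, so \eqref{signed} gives $f+\eta g_r\in G_N$ for a suitable $r$. By Baire's theorem $\bigcap_NG_N$ is nonempty, and any of its elements will do.
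\end{proof}

\section{Fatou type theorems: bounded functions}

For $L^\infty(\ZT)$ the role of \eqref{cond} passes to the number
\[
\gamma_\lambda=\lim_{\delta\to0}\ \limsup_{r\to1}\int_{-\delta\lambda(r)}^{\delta\lambda(r)}|\varphi_r(t)|\,dt .
\]
For nonnegative kernels it agrees with the quantity introduced in \cite{KS}: both are the infimum, over $\delta$ and $\tau$, of the supremum of this integral for $\tau<r<1$. The next two theorems are proved in \cite{KS} for even regular kernels.

\begin{theorem}\label{T4}
Let $\{\varphi_r\}$ be an AI with $\gamma_\lambda=0$, and let $f\in L^\infty(\ZT)$. Then $\Phi_r(\cdot,f)$ is $\lambda(r)$-convergent to $f(x)$ at each Lebesgue point $x$ of $f$.
\end{theorem}

\begin{theorem}\label{T5}
Let $\{\varphi_r\}$ be a regular AI with even kernels and $\gamma_\lambda>0$. Then, for some measurable $E\subset\ZT$, there is no point at which $\Phi_r(\cdot,\ZI_E)$ is $\lambda(r)$-convergent.
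\end{theorem}

Both proofs use the bound
\begin{equation}\label{cheb}
\varphi_r^*(t)\le\frac{C}{2t},\qquad 0<t\le\pi,
\end{equation}
which follows from 3) by monotonicity.

\begin{proof}[Proof of Theorem \ref{T4}]
We truncate the kernel, as in \cite{KS}. By 1) we may assume that $f(x)=0$. Fix $\delta>0$. The kernels $\varphi_r\ZI_{\{|t|>\delta\lambda(r)\}}$ satisfy 2) and 3), and by \eqref{cheb} they are bounded by $C/(2\delta\lambda(r))$. The proof of Theorem \ref{T2} shows that their convolutions with $f$ are $\lambda(r)$-convergent to $0$ at $x$. The remaining part of $\Phi_r(y,f)$ has modulus at most $\|f\|_\infty\int_{|t|\le\delta\lambda(r)}|\varphi_r|$. Let $r\to1$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The measurable subsets of $\ZT$, modulo null sets, form a complete metric space with distance $|E\bigtriangleup F|$. Let $G_N$ consist of the sets $E$ for which there are $r>1-1/N$ and $0<h\le\lambda(r)/2$ such that
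\begin{equation}\label{osc}
\Phi_r(y_j+h,\ZI_E)-\Phi_r(y_j-h,\ZI_E)>\gamma_\lambda/4
\end{equation}
at every point of the grid \eqref{grid}. Each $G_N$ is open, and each arc $\lambda(r,x)$ contains a pair $y_j\pm h$. By Baire's theorem it remains to show that $G_N$ is dense.

Fix a set $F$ and $0<\eta<1/4$. Put $\rho=\eta\lambda(r)$, $h=\eta\rho$ and $m(a)=\int_{a-h}^{a+h}\varphi_r$. Choose $r>1-1/N$ with $\lambda(r)<1$ and $m(0)>\gamma_\lambda/2$. The arcs $(y_j-\rho,y_j+\rho)$ are disjoint and have total length at most $8\pi\eta$. Let $E$ agree with $F$ outside these arcs, and with the right half of each arc inside it. Then $|E\bigtriangleup F|\le8\pi\eta$.

The function $D(u)=\varphi_r(u-h)-\varphi_r(u+h)$ is odd and is nonnegative on $[0,\pi]$. Moreover $\int_a^bD=m(a)-m(b)$. Hence the left side of \eqref{osc} equals
\[
\int_{-\pi}^{\pi}D(u)\ZI_E(y_j+u)\,du\ge\int_0^\rho D-\int_\rho^\pi D\ge m(0)-2m(\rho).
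\]
By \eqref{cheb} we have $m(\rho)\le Ch/(\rho-h)\le2C\eta$. So \eqref{osc} holds whenever $16C\eta<\gamma_\lambda$, and $G_N$ contains sets arbitrarily close to $F$.
\end{proof}

\section{Final remarks}

The normalized Poisson kernel is regular and has $\|\varphi_r\|_\infty\asymp(1-r)^{-1}$, so Theorem \ref{T1} contains Theorem \ref{A}. For its normalized square root, \eqref{cond} becomes $\lambda(r)=O\bigl((1-r)\log\frac1{1-r}\bigr)$, which describes the regions of \cite{Sjo}.

The category arguments show a little more than was stated. The functions in Theorem \ref{T3} form a residual subset of $L^1(\ZT)$, and the sets in Theorem \ref{T5} are residual among all measurable sets.

Lemma \ref{L} also gives the case $p=1$ of the maximal inequality of \cite{Saf2}, with an explicit constant. An arc $I$ centred at $y\in\lambda(r,x)$ lies in an arc centred at $x$ of length at most $|I|+2\lambda(r)$. Applying the lemma to $\varphi_r^*(y-\cdot)$ and $|f|\,dt$, we obtain
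\[
\sup_{y\in\lambda(r,x)}|\Phi_r(y,f)|\le\bigl(C+2\lambda(r)\|\varphi_r\|_\infty\bigr)\,\mathcal Mf(x),
\]
where $\mathcal M$ is the centred Hardy--Littlewood maximal operator.

\begin{thebibliography}{99}

\bibitem{BS} S.~Banach and H.~Steinhaus, \emph{Sur le principe de la condensation de singularit\'es}, Fund. Math. \textbf{9} (1927), 50--61.

\bibitem{Car} M.~Carlsson, \emph{Fatou-type theorems for general approximate identities}, Math. Scand. \textbf{102} (2008), 231--252.

\bibitem{Fat} P.~Fatou, \emph{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. \textbf{30} (1906), 335--400.

\bibitem{KKK} G.~A.~Karagulyan, I.~N.~Katkovskaya and V.~G.~Krotov, \emph{The Fatou property for general approximate identities on metric measure spaces}, Math. Notes \textbf{110} (2021), 196--209.

\bibitem{KS} G.~A.~Karagulyan and M.~H.~Safaryan, \emph{On generalizations of Fatou's theorem for the integrals with general kernels}, arXiv:1310.8061 (2013).

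\bibitem{Lit} J.~E.~Littlewood, \emph{On a theorem of Fatou}, J. London Math. Soc. \textbf{2} (1927), 172--176.

\bibitem{Ron} J.-O.~R\"onning, \emph{Convergence results for the square root of the Poisson kernel}, Math. Scand. \textbf{81} (1997), 219--235.

\bibitem{Rud} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Saf1} M.~H.~Safaryan, \emph{On estimates for maximal operators associated with tangential regions}, thesis, Yerevan State University, 2018, arXiv:2202.08693.

\bibitem{Saf2} M.~H.~Safaryan, \emph{On generalizations of Fatou's theorem in $L^p$ for convolution integrals with general kernels}, arXiv:1905.12956 (2019).

\bibitem{Sar} J.~Sarkar, \emph{A note on $\sigma$-point and nontangential convergence}, arXiv:2101.05660 (2021).

\bibitem{Sjo} P.~Sj\"ogren, \emph{Une remarque sur la convergence des fonctions propres du laplacien \`a valeur propre critique}, Lecture Notes in Math. \textbf{1096}, Springer, 1984, 544--548.

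\bibitem{Tab} R.~Taberski, \emph{Singular integrals depending on two parameters}, Prace Mat. \textbf{7} (1962), 173--179.

\end{thebibliography}

\end{document}
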